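\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of Subspace and Rank Recovery in Kernel Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li, Liu and Ruan showed that kernel ridge regression with a learnable linear map of the input recovers the predictive subspace, and that its finite-sample minimizers have exactly the right rank although the map is not penalized. We give a short, self-contained proof of their population and finite-sample theorems. It applies one comparison inequality three times, after placing the empirical and population problems on a common probability space. The proof uses no derivative of the objective and no uniform law of large numbers, and it needs four moments of the input instead of eight.
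\end{abstract}

\section{Introduction}

A model that learns features should keep the directions of its input that help prediction and drop the others. One of the simplest models in which this can be proved is kernel ridge regression preceded by a trainable matrix. Given a random pair $(X,Y)\in\R^d\times\R$, a reproducing kernel Hilbert space (RKHS) $H$ on $\R^d$ and $\lambda>0$, the population problem is
\begin{equation}\label{eq:pop}
\min_{U\in\R^{d\times d}} J(U),\qquad
J(U):=\min_{f\in H}\ \E[(Y-f(UX))^2]+\lambda\norm{f}_H^2 .
\end{equation}
For an i.i.d.\ sample $(x_1,y_1),(x_2,y_2),\dots$ from the law of $(X,Y)$, the empirical problem is
\begin{equation}\label{eq:emp}
\min_{U\in\R^{d\times d}} J_n(U),\qquad
J_n(U):=\min_{f\in H}\ \frac1n\sum_{i=1}^n(y_i-f(Ux_i))^2+\lambda\norm{f}_H^2 .
\end{equation}
Neither problem constrains or penalizes $U$. Chen, Li, Liu and Ruan~\cite{CLLR} discovered that the minimizers of both are nevertheless of exactly low rank when $\E[Y|X]$ depends on few directions. The purpose of this paper is to prove their result by a shorter route.

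\subsection{Main Results}

\subsubsection{Assumptions}

We require $\E\norm{X}^4<\infty$ and $\E[Y^2]<\infty$ throughout, together with the following four conditions.

\begin{assumption}[Predictive subspace]\label{a:S}
The vector $X$ has a Lebesgue density $p$, and $S$ is its central mean subspace~\cite{CookLi}. That is, $\E[Y|X]=\E[Y|\Pi_SX]$, and every subspace with this property contains $S$.
\end{assumption}

\begin{assumption}[Signal]\label{a:signal}
$\E[Y|X]$ is not almost surely zero.
\end{assumption}

\begin{assumption}[Noise]\label{a:indep}
$\Pi_SX$ is independent of $\Pi_{S^\perp}X$.
\end{assumption}

\begin{assumption}[Kernel]\label{a:kernel}
The kernel of $H$ is $\psi(\norm{x-x'}^2)$ with $\psi(z)=\int_{[0,\infty)}e^{-tz}\mu(dt)$, where $\mu$ is a probability measure, $\mu((0,\infty))>0$, and the right derivative $\psi'(0)$ is finite.
\end{assumption}

By monotone convergence, the last condition says $\int t\,\mu(dt)<\infty$. Hence $-\psi'(z)=\int te^{-tz}\mu(dt)$ is bounded and continuous on $[0,\infty)$.

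These are the hypotheses of~\cite{CLLR}, with their eighth moment lowered to a fourth and their condition $\mathrm{Cov}(\Pi_{S^\perp}X)\ne0$ omitted. We read their requirement that $X$ be ``continuous'' as the existence of a density; see Section~\ref{sec:discussion}.

\subsubsection{Formal Statements}

The next two statements contain Theorems 1 and 2 of~\cite{CLLR}.

\begin{theorem}[Population recovery]\label{thm:pop}
Under Assumptions~\ref{a:S}--\ref{a:kernel}, $J$ has a minimizer for every $\lambda>0$. Moreover:
\begin{itemize}
\item[$\mathsf{(a)}$] For every $\lambda>0$, each minimizer $U$ of $J$ satisfies $\ker U\supset S^\perp$.
\item[$\mathsf{(b)}$] There is $\lambda_0>0$ such that, whenever $0<\lambda\le\lambda_0$, each minimizer $U$ of $J$ satisfies $\ker U=S^\perp$.
\end{itemize}
\end{theorem}

\begin{theorem}[Finite-sample recovery]\label{thm:emp}
Fix $\lambda>0$, and let $\mathcal U_n$ be the set of minimizers of $J_n$. Under Assumptions~\ref{a:S}--\ref{a:kernel}, with probability one, $\mathcal U_n$ is nonempty for all large $n$ and the following hold.
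\begin{itemize}
\item[$\mathsf{(a)}$] For all large $n$, every $U\in\mathcal U_n$ has $\rank U\le\dim S$.
\item[$\mathsf{(b)}$] If $\lambda\le\lambda_0$, then for all large $n$, every $U\in\mathcal U_n$ has $\rank U=\dim S$.
\item[$\mathsf{(c)}$] If $\lambda\le\lambda_0$, then $\sup_{U\in\mathcal U_n}\norm{\Pi_{\ker U}-\Pi_{S^\perp}}\to0$.
\end{itemize}
In particular, the events in $\mathsf{(a)}$ and $\mathsf{(b)}$ have probability tending to one as $n\to\infty$, and the supremum in $\mathsf{(c)}$ is $o_P(1)$.
\end{theorem}

\subsection{Technical Insights}

Let $r_V$ be the residual of the ridge fit with matrix $V$, let primes denote an independent copy, and put $D=X-X'$. Completing a square gives
\[
\lambda\big(J(U)-J(V)\big)\ \ge\ \E\big[r_Vr_V'\big(\psi(\norm{VD}^2)-\psi(\norm{UD}^2)\big)\big].
\]
To show that $U$ is not a minimizer, it is therefore enough to find a competitor $V$ that makes the right side positive. We use three competitors.
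\begin{itemize}
\item If $U$ is very large, take $V=I$.
\item If $U$ does not annihilate $S^\perp$, take $V=U\Pi_S$.
\item If $\rank U>\dim S$, then in a suitable orthonormal basis one coordinate of $UX$ is pure noise. Let $V$ delete that coordinate.
\end{itemize}
In each case the sign comes from the same Fourier identity. To use this argument for samples, we realize the empirical distributions as random variables that converge to $(X,Y)$ on one probability space. Every passage from sample to population is then an ordinary limit in a fixed $L^2$ space.

\subsection{Related Works}

To our knowledge, the only earlier proof of Theorem~\ref{thm:emp} is that of~\cite{CLLR}. Our argument has two sources.
\begin{itemize}
\item (Compositional kernel models.) Learning a projection inside a kernel, with the rank fixed in advance, was analyzed by Fukumizu, Bach and Jordan~\cite{FBJ}. Jordan, Liu and Ruan~\cite{JLR} found that independent noise coordinates penalize themselves when $U$ is diagonal; see also~\cite{RLJ}. Li and Ruan~\cite{LR} study the first variation of $J$ and its behavior at infinity.

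We keep several ideas of~\cite{CLLR}: comparing $U$ with $U\Pi_S$, comparing with $I$ for small $\lambda$, and finding a noise direction by counting dimensions. Above all, the factorization and sign in Step 3 of Section~\ref{sec:rank} are the computation behind their sharpness property.

\item (Duality and couplings.) The dual form of ridge regression is classical~\cite{SGV}, and our inequality expresses the convexity of the optimal value in the kernel, which is familiar from kernel learning~\cite{Lanckriet}. The Fourier identity is standard for kernel embeddings~\cite{SGFSL}. Comparing functions on empirical and population measures through a coupling is the idea of the $TL^p$ topology of Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS}. Couplings were used for the stability of kernel ridge regression by Eckstein, Iske and Trabs~\cite{EIT}.
\end{itemize}
No result of these papers is used in the proofs below.

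\subsection{Technical Contributions}

The proof in~\cite{CLLR} works on the cone of matrices $U^\top U$. It imports from~\cite{LR} a formula for the gradient of the objective, the continuity of that gradient, and uniform laws of large numbers for values and gradients on bounded sets. It then extends both uniform laws to the whole cone. All of these steps are replaced here by the comparison inequality, the coupling and the deletion of one coordinate.

For exact recovery, a rotation in $L^1$ replaces the uniform gap lemma of~\cite[Appendix A.3]{CLLR}. A trace argument replaces the Davis--Kahan theorem. We also cover $\mu(\{0\})>0$, which the hypotheses of~\cite{CLLR} allow, although the proof there uses $\psi(\infty)=0$.

\subsection{Notation}

We write $\Pi_W$ for the orthogonal projection onto a subspace $W$, and $\norm{\cdot}$ for the Euclidean or Frobenius norm. Random variables live on a probability space $\Omega$, and $L^2$ means the real space $L^2(\Omega)$. For a random variable $g$, the symbols $g$ and $g'$ denote its two independent copies on $\Omega\times\Omega$. We set $D:=X-X'$, and write $J(U,\lambda)$ when $\lambda$ varies.

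\section{Preliminaries}

Lemmas~\ref{lem:fourier} and~\ref{lem:compare} hold for any random vector $X$ and any $Y\in L^2$. In particular, they apply to empirical distributions.

\subsection{Gaussian Mixtures}

Call $\kappa$ a \emph{profile} if $\kappa(z)=\int_{[0,\infty)}e^{-tz}\rho(dt)$ for a finite measure $\rho$ with $\rho((0,\infty))>0$. The three functions
\[
\psi,\qquad \psi-\psi(\infty),\qquad -\psi'
\]
are profiles. The corresponding measures are $\mu$, the restriction of $\mu$ to $(0,\infty)$, and $t\,\mu(dt)$. The Gaussian mixture $\nu_\kappa:=\int\mathsf N(0,2tI)\,\rho(dt)$ gives positive mass to every nonempty open set, and $\kappa(\norm{x}^2)=\int e^{i\ip{\xi}{x}}\nu_\kappa(d\xi)$.

\begin{lemma}\label{lem:fourier}
For every profile $\kappa$, matrix $U$ and $g\in L^2$,
\begin{equation}\label{eq:fourier}
\E\big[gg'\kappa(\norm{UD}^2)\big]=\int\big|\E[g\,e^{i\ip{\xi}{UX}}]\big|^2\,\nu_\kappa(d\xi).
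\end{equation}
This quantity is nonnegative, and it is zero if and only if $\E[g|UX]=0$.
\end{lemma}

\begin{proof}
The identity follows from Fubini's theorem. The integrand is continuous, so the integral vanishes exactly when $\E[g\,e^{i\ip{\xi}{UX}}]=0$ for all $\xi$. This function is the Fourier transform of the finite signed measure $B\mapsto\E[g\mathbf 1\{UX\in B\}]$. That measure is zero exactly when $\E[g|UX]=0$.
\end{proof}

\subsection{Kernel Ridge Regression}

Fix $U$ and define the bounded operator $\Lambda:H\to L^2$ by $\Lambda f=f(UX)$. By the reproducing property, $(\Lambda^*g)(z)=\E[g\,\psi(\norm{z-UX}^2)]$. Thus $T_U:=\Lambda\Lambda^*$ is the positive semidefinite integral operator on $L^2$ with kernel $\psi(\norm{UD}^2)$, and Lemma~\ref{lem:fourier} gives
\begin{equation}\label{eq:null}
\ker T_U=\{g\in L^2:\E[g|UX]=0\}.
\end{equation}
Define
\[
r_U:=\lambda(T_U+\lambda)^{-1}Y,\qquad f_U:=\lambda^{-1}\Lambda^*r_U .
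\]
Since $r_U+\lambda^{-1}T_Ur_U=Y$, we have $r_U=Y-f_U(UX)$.

\begin{lemma}[Comparison]\label{lem:compare}
The minimum defining $J(U)$ is attained at $f_U$, and $J(U)=\E[Yr_U]$. For all matrices $U,V$,
\begin{equation}\label{eq:compare}
\lambda\big(J(U)-J(V)\big)\ \ge\ \E\big[r_Vr_V'\big(\psi(\norm{VD}^2)-\psi(\norm{UD}^2)\big)\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_U(g):=2\E[gY]-\E[g^2]-\lambda^{-1}\E[g\,T_Ug]$. For $f\in H$ and $g\in L^2$, expanding the squares shows that
\[
\E[(Y-\Lambda f)^2]+\lambda\norm{f}_H^2
=\Phi_U(g)+\E[(Y-\Lambda f-g)^2]+\lambda\norm{f-\lambda^{-1}\Lambda^*g}_H^2 .
\]
The last two terms vanish at $(f,g)=(f_U,r_U)$. Hence $f_U$ is optimal, and
\[
J(U)=\max_g\Phi_U(g)=\Phi_U(r_U)=\E[Yr_U].
\]
It follows that $J(U)-J(V)\ge\Phi_U(r_V)-\Phi_V(r_V)$, which is~\eqref{eq:compare}.
\end{proof}

From now on $(X,Y)$ satisfies our assumptions.

\begin{lemma}\label{lem:nonzero}
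If $J(U)\le J(I)$, then $\E[r_U|UX]$ is not almost surely zero.
\end{lemma}

\begin{proof}
Assumption~\ref{a:signal} and~\eqref{eq:null} give $T_IY\ne0$. By the spectral theorem, $J(I)=\E[Y\,\lambda(T_I+\lambda)^{-1}Y]<\E[Y^2]$. If $\E[r_U|UX]=0$, then $T_Ur_U=0$, so $r_U=Y$ and $J(U)=\E[Y^2]>J(I)$.
\end{proof}

\subsection{Law of Large Numbers}

Call pairs $(X_n,Y_n)$ on $\Omega$ an \emph{approximating sequence} if $X_n\to X$ almost surely and in $L^4$, and $Y_n\to Y$ in $L^2$.

\begin{lemma}[Coupling]\label{lem:coupling}
For almost every realization of the sample, there is a probability space carrying a copy of $(X,Y)$ and an approximating sequence in which $(X_n,Y_n)$ has law $P_n:=\frac1n\sum_{i\le n}\delta_{(x_i,y_i)}$.
\end{lemma}

\begin{proof}
We use two textbook theorems. Varadarajan's theorem says that, almost surely, $P_n$ converges weakly to the law of $(X,Y)$~\cite[Theorem 11.4.1]{Dudley}. Skorokhod's theorem says that weakly convergent laws on $\R^{d+1}$ are the laws of almost surely convergent random vectors on a common space~\cite[Theorem 11.7.2]{Dudley}.

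Fix a realization for which $P_n$ converges weakly and the empirical means of $\norm{x}^4$ and $y^2$ converge to their expectations. Skorokhod's theorem gives $(X_n,Y_n)\to(X,Y)$ almost surely, and we have $\E\norm{X_n}^4\to\E\norm{X}^4$ and $\E[Y_n^2]\to\E[Y^2]$. Fatou's lemma applied to $8\norm{X_n}^4+8\norm{X}^4-\norm{X_n-X}^4\ge0$ yields $X_n\to X$ in $L^4$. In the same way, $Y_n\to Y$ in $L^2$.
\end{proof}

For any approximating sequence, write $J_n$, $T_{n,U}$, $r_{n,U}$ and $D_n$ for the objects built from $(X_n,Y_n)$. The objective depends only on the law of the pair, so for the sequence of Lemma~\ref{lem:coupling} this $J_n$ is exactly the empirical objective~\eqref{eq:emp}.

\subsection{Continuity and Compactness}

All limits of quadratic forms below follow from one consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:limit}
g_n\to g\ \text{in } L^2,\quad K_n\to K\ \text{in } L^2(\Omega\times\Omega)
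\quad\Longrightarrow\quad \E[g_ng_n'K_n]\to\E[gg'K].
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(X_n,Y_n)$ be an approximating sequence.
\begin{itemize}
\item[$\mathsf{(a)}$] If $U_n\to U$, then $r_{n,U_n}\to r_U$ in $L^2$ and $J_n(U_n)\to J(U)$.
\item[$\mathsf{(b)}$] For all large $n$, $J_n$ has a minimizer, and all its minimizers lie in a bounded set independent of $n$. Every limit point of minimizers of $J_n$, as $n\to\infty$, minimizes $J$.
\end{itemize}
\end{lemma}

\begin{proof}
$\mathsf{(a)}$ By bounded convergence, $\psi(\norm{U_nD_n}^2)\to\psi(\norm{UD}^2)$ in $L^2(\Omega\times\Omega)$. Hence $T_{n,U_n}\to T_U$ in operator norm, and the inverses $(T_{n,U_n}+\lambda)^{-1}$ converge as well. Both claims follow. The same argument with the pair held fixed shows that each $J_n$ is continuous.

$\mathsf{(b)}$ We claim that the sets $\{U:J_n(U)\le J_n(I)\}$ are uniformly bounded for large $n$. Otherwise, along a subsequence, there are $U_n$ with
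\[
J_n(U_n)\le J_n(I),\qquad \norm{U_n}\to\infty,\qquad U_n/\norm{U_n}\to B\ne0 .
\]
Since $D$ has a density, $BD\ne0$ almost surely, so $\norm{U_nD_n}\to\infty$ almost surely. Apply~\eqref{eq:compare} to $(X_n,Y_n)$ with $U=U_n$ and $V=I$, and let $n\to\infty$ using $\mathsf{(a)}$ and~\eqref{eq:limit}. This gives
\[
0\ \ge\ \E\big[r_Ir_I'\big(\psi(\norm{D}^2)-\psi(\infty)\big)\big].
\]
The right side is positive by Lemmas~\ref{lem:fourier} and~\ref{lem:nonzero}, and the claim follows.

By continuity, $J_n$ attains its minimum on this compact sublevel set. Finally, if minimizers $U_n$ converge to $U$ along a subsequence, then $J(U)=\lim J_n(U_n)\le\lim J_n(V)=J(V)$ for every $V$.
\end{proof}

\section{Population Minimizers}

This section proves Theorem~\ref{thm:pop}. Existence of a minimizer is Lemma~\ref{lem:compact}$\mathsf{(b)}$ for the constant sequence $(X_n,Y_n)=(X,Y)$.

\subsection{Proof of Subspace Containment}

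Let $U$ minimize $J$, and put $V:=U\Pi_S$. Define
\[
a(\xi):=\E[r_V\,e^{i\ip{\xi}{VX}}],\qquad \varphi(\xi):=\E[e^{i\ip{\xi}{U\Pi_{S^\perp}X}}].
\]
Both $VX$ and $\E[r_V|X]=\E[Y|X]-f_V(VX)$ are functions of $\Pi_SX$. Conditioning on $X$ and using Assumption~\ref{a:indep}, we get $\E[r_V\,e^{i\ip{\xi}{UX}}]=a(\xi)\varphi(\xi)$. Therefore~\eqref{eq:compare} and~\eqref{eq:fourier} give
\[
0\ \ge\ \lambda\big(J(U)-J(V)\big)\ \ge\ \int|a|^2\,(1-|\varphi|^2)\,d\nu_\psi\ \ge\ 0 .
\]
So $V$ is also a minimizer, and the continuous integrand vanishes everywhere. By Lemmas~\ref{lem:fourier} and~\ref{lem:nonzero}, $a$ is not identically zero. Hence $|\varphi|=1$ on a nonempty open set.

If $|\varphi(\xi)|=1$, then $\ip{(U\Pi_{S^\perp})^\top\xi}{X}$ lies almost surely in a translate of $2\pi\mathbb Z$. Since $X$ has a density, this forces $(U\Pi_{S^\perp})^\top\xi=0$. A linear map that vanishes on a nonempty open set is zero, so $U\Pi_{S^\perp}=0$. This proves Theorem~\ref{thm:pop}$\mathsf{(a)}$. \qed

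\subsection{Proof of Exact Recovery}

Suppose Theorem~\ref{thm:pop}$\mathsf{(b)}$ fails. By part $\mathsf{(a)}$, there are $\lambda_k\to0$, minimizers $U_k$ of $J(\cdot,\lambda_k)$, and unit vectors $u_k\in S\cap\ker U_k$. Passing to a subsequence, $u_k\to u\in S$. Let $F_k(x):=f_{U_k}(U_kx)$ be the fitted predictor at $\lambda_k$, and let $m(x):=\E[Y|X=x]$.

We first show that $F_k$ converges to $m$. As $\lambda\to0$, the operator $\lambda(T_I+\lambda)^{-1}$ converges strongly to the orthogonal projection onto $\ker T_I$, by the spectral theorem. By~\eqref{eq:null}, this projection sends $Y$ to $Y-m(X)$. Hence $J(I,\lambda_k)\to\E[(Y-m(X))^2]$. Since $\E[(Y-F_k(X))^2]\le J(U_k,\lambda_k)\le J(I,\lambda_k)$, we obtain
\[
\E[(F_k(X)-m(X))^2]=\E[(Y-F_k(X))^2]-\E[(Y-m(X))^2]\longrightarrow0 .
\]
In particular, $pF_k\to pm$ in $L^1(\R^d)$.

Next we align the directions $u_k$. Choose orthogonal matrices $R_k\to I$ with $R_ku=u_k$, by rotating in the plane of $u$ and $u_k$. The maps $h\mapsto h\circ R_k$ are isometries of $L^1(\R^d)$. They converge strongly to the identity, because they do so on continuous functions of compact support. Therefore
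\[
(pF_k)\circ R_k\to pm\qquad\text{and}\qquad p\circ R_k\to p
\]
in $L^1(\R^d)$, and almost everywhere along a subsequence. Dividing, we find that $F_k(R_kX)\to m(X)$ almost surely along this subsequence.

Since $U_kR_ku=0$, each $F_k(R_kX)$ is a measurable function of $\Pi_{u^\perp}X$. So the limit $m(X)$ is almost surely such a function, and $\E[Y|X]=\E[Y|\Pi_{u^\perp}X]$. Minimality of $S$ gives $S\subset u^\perp$, which is impossible because $u$ is a unit vector of $S$. \qed

\section{Empirical Minimizers}

This section proves Theorem~\ref{thm:emp}. Fix a realization of the sample for which Lemma~\ref{lem:coupling} holds, and work on the space it provides. By Lemma~\ref{lem:compact}$\mathsf{(b)}$, $\mathcal U_n$ is nonempty for all large $n$.

\subsection{Proof of the Rank Bound}\label{sec:rank}

Suppose that for infinitely many $n$ some $U_n\in\mathcal U_n$ has $\rank U_n>\dim S$. By Lemma~\ref{lem:compact}$\mathsf{(b)}$, we may pass to a subsequence along which $U_n$ converges to a minimizer $U$ of $J$. By Theorem~\ref{thm:pop}$\mathsf{(a)}$, $U\Pi_{S^\perp}=0$.

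\medskip\noindent
\emph{Step 1: delete a noise coordinate.}
The range of $U_n^\top$ has dimension greater than $\dim S$, so it meets $S^\perp$ nontrivially. Choose a unit vector $e_n$ with $w_n:=U_n^\top e_n\in S^\perp\setminus\{0\}$, and put
\[
V_n:=(I-e_ne_n^\top)U_n=U_n-e_nw_n^\top .
\]
Then $\norm{U_nx}^2=\norm{V_nx}^2+\ip{w_n}{x}^2$ for all $x$. Also $w_n=(U_n\Pi_{S^\perp})^\top e_n\to0$, so $V_n\to U$. Along a further subsequence, $v_n:=w_n/\norm{w_n}$ converges to a unit vector $v\in S^\perp$.

\medskip\noindent
\emph{Step 2: compare and pass to the limit.}
Define
\[
K_n:=\frac{\psi(\norm{V_nD_n}^2)-\psi(\norm{U_nD_n}^2)}{\norm{w_n}^2}
=\ip{v_n}{D_n}^2\int_0^1(-\psi')\big(\norm{V_nD_n}^2+s\ip{w_n}{D_n}^2\big)\,ds .
\]
Since $J_n(U_n)\le J_n(V_n)$, inequality~\eqref{eq:compare} for $(X_n,Y_n)$ gives $\E[r_{n,V_n}r_{n,V_n}'K_n]\le0$.

The factor $\ip{v_n}{D_n}^2$ converges to $\ip{v}{D}^2$ in $L^2(\Omega\times\Omega)$, because $D_n\to D$ in $L^4$. The integral is bounded by $|\psi'(0)|$ and converges almost surely to $-\psi'(\norm{UD}^2)$. Hence $K_n$ converges in $L^2(\Omega\times\Omega)$ to the product of these two limits. By Lemma~\ref{lem:compact}$\mathsf{(a)}$, $r_{n,V_n}\to r_U$ in $L^2$. So~\eqref{eq:limit} yields
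\begin{equation}\label{eq:contradiction}
\E\big[r_Ur_U'\,(-\psi')(\norm{UD}^2)\,\ip{v}{D}^2\big]\ \le\ 0 .
\end{equation}

\noindent
\emph{Step 3: find the sign of the limit.}
Both $UX$ and $\E[r_U|X]$ are functions of $\Pi_SX$, while $\ip{v}{X}$ is a function of $\Pi_{S^\perp}X$. Conditioning on $(X,X')$ and using Assumption~\ref{a:indep}, we see that the left side of~\eqref{eq:contradiction} equals
\[
\E\big[r_Ur_U'\,(-\psi')(\norm{UD}^2)\big]\cdot\E\big[\ip{v}{D}^2\big].
\]
The first factor is positive by Lemmas~\ref{lem:fourier} and~\ref{lem:nonzero}. The second is positive because $D$ has a density. This contradicts~\eqref{eq:contradiction} and proves Theorem~\ref{thm:emp}$\mathsf{(a)}$. \qed

\subsection{Proof of Rank and Subspace Recovery}

Let $\lambda\le\lambda_0$, and choose any $U_n\in\mathcal U_n$. Every subsequence has a further subsequence along which $U_n$ converges to a minimizer $U$ of $J$ and $\Pi_{\ker U_n}$ converges to an orthogonal projection $Q$.

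From $U_n\Pi_{\ker U_n}=0$ we get $UQ=0$. So the range of $Q$ lies in $\ker U$, which is $S^\perp$ by Theorem~\ref{thm:pop}$\mathsf{(b)}$. On the other hand, the rank bound gives
\[
\operatorname{tr}Q=\lim\,(d-\rank U_n)\ \ge\ \dim S^\perp .
\]
Thus $Q=\Pi_{S^\perp}$, and $\Pi_{\ker U_n}\to\Pi_{S^\perp}$ along the whole sequence. Since the minimizers were chosen arbitrarily, this proves $\mathsf{(c)}$. Part $\mathsf{(b)}$ follows by taking traces, which are integers.

The last sentence of Theorem~\ref{thm:emp} follows from the almost sure statements once the events are known to be measurable. Lemma~\ref{lem:compare} gives $J_n(U)=\lambda\,\mathbf y^\top(\mathbf K+n\lambda I)^{-1}\mathbf y$, where $\mathbf y=(y_i)_{i\le n}$ and $\mathbf K_{ij}=\psi(\norm{Ux_i-Ux_j}^2)$. This is jointly continuous in the sample and $U$, so the pairs (sample, minimizer) form a closed set. For a $\sigma$-compact set $\mathcal B$ of matrices, the event $\{\mathcal U_n\cap\mathcal B\ne\emptyset\}$ is then the projection of a $\sigma$-compact set, hence Borel. This covers all our events, because the matrices of a given rank form a $\sigma$-compact set on which $U\mapsto\Pi_{\ker U}$ is continuous. \qed

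\section{Further Discussions}\label{sec:discussion}

Two examples explain the wording of Assumption~\ref{a:S}.

\begin{itemize}
\item (Meaning of continuity.) The theorems are false if ``continuous'' means only that $X$ has no atoms. Take $X=(Z,0)$ with $Z$ standard normal and $Y\equiv1$, so that $S=\{0\}$. The residual $r_0$ is constant and $\psi\le\psi(0)$, so~\eqref{eq:compare} shows that $0$ minimizes $J$. The matrix $\mathrm{diag}(0,1)$ has the same objective value, and it does not annihilate $S^\perp$.

\item (Existence of $S$.) Both theorems are statements about the central mean subspace, so they presuppose that it exists. In~\cite{CLLR} its existence is attributed to continuity, but a density alone is not enough. Let $X$ be uniform on $[0,1]^2\cup[2,3]^2$, and let $Y$ indicate the second square. Each coordinate determines $Y$, while the intersection of the two axes does not. We have therefore listed the existence of $S$ explicitly.
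\end{itemize}

\end{document}
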